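\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof that quantization commutes with reduction for Hamiltonian actions of proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
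\maketitle

\begin{abstract}
We give a short proof of Bos's theorem that K\"ahler quantization commutes with reduction for proper regular Lie groupoids. We do not assume the Guillemin--Sternberg theorem for compact groups, but obtain a simpler proof of it. A holomorphic section on the reduced space is transported along the complexified orbits and set equal to zero elsewhere. The result is continuous, and hence holomorphic by Rad\'o's theorem. No information on the structure of the unstable set is needed.
\\
\\
\textsc{\footnotesize Keywords: Lie groupoid, geometric quantization, symplectic reduction, Rad\'o's theorem.}\\
\\
{\small\textit{2020 Mathematics Subject Classification}. Primary: 53D50, 53D20. Secondary: 22A22, 32D20.}
\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this paper is to prove by elementary means the ``quantization commutes with reduction'' theorem of Bos \cite[\S3.3]{Bos}.

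The theorem concerns a Lie groupoid $G\rra M$ with a Hamiltonian action on a bundle $J:S\to M$ of compact connected K\"ahler manifolds. The fiberwise holomorphic sections of a prequantization line bundle form a representation $Q(S,\tilde\omega)$ of $G$. One can reduce by the isotropy groupoid $I_G$ or by all of $G$, and one can do so before or after quantizing. Write $Z=\mu^{-1}(0_M)$ for the zero set of the internal momentum map. Under the standing assumptions of \cite{Bos}, which we recall below, the statement is as follows.

\begin{theorema}[cf.\ Theorem \ref{main} and Corollary \ref{full}]
Suppose $G$ is proper and regular, $Z$ meets every fiber of $J$, and $I_G$ acts freely on $Z$. Then restriction to $Z$ gives isomorphisms of vector bundles
\[Q(S,\tilde\omega)^{I_G}\simeq Q(I_G\backslash Z,\omega^0)
\qquad\mbox{and}\qquad
Q(S,\tilde\omega)^{G}\simeq Q(G\backslash Z,\tilde\omega^0)\]
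over $M$ and over $G\backslash M$, respectively.
\end{theorema}

The proof in \cite{Bos} applies the theorem of Guillemin and Sternberg \cite{GS} to each fiber $N=S_m$ and its compact isotropy group $K$, and that theorem contains the difficulty. A holomorphic section on $K\backslash Z_m$ extends easily to the open set $U=K^{\CC}Z_m$, where it is bounded. The problem is to extend it over the unstable set $N\setminus U$.

The usual solution is to show that the unstable set lies in a proper analytic subset and to apply Riemann's extension theorem. For this, Guillemin and Sternberg prove a separate existence theorem for invariant holomorphic sections of a high power of the line bundle; see also the accounts in \cite[\S3.4]{BGW} and \cite[\S2]{HK}. Sjamaar \cite{Sj}, who also treats singular quotients, uses Kirwan's theory of the gradient flow of $|\mu|^2$ \cite{Kir}. The algebraic approach identifies $K\backslash Z_m$ with a quotient in geometric invariant theory (cf.\ \cite{Wo}). Two recent proofs start from microlocal analysis and finish with commutative algebra. Galasso \cite[\S1]{Ga} deduces the theorem from its version for high powers (cf.\ \cite{MZ}). Hsiao, Huang, Ma and Marinescu \cite{HHMM} deduce it from a Fredholm theorem on CR manifolds; their result is more general, since it requires positivity only near the zero set.

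Our observation is that this step can be left out. The extended section is known to tend to zero at the boundary of $U$ (cf.\ \cite{GS}, \cite[\S3.3]{BGW}). Its extension by zero is therefore continuous, and holomorphic wherever it does not vanish. By a theorem of Rad\'o \cite{Ra}, which follows in a few lines from the maximum principle on a disc, it is holomorphic everywhere. We know of no earlier use of Rad\'o's theorem for this purpose. The other ingredients are known, and are credited where they appear.

The paper is organized as follows. Section 1 recalls the setting and reproves the construction of the representations, so that no result of \cite{Bos} is assumed. Section 2 contains the argument on one fiber, including a proof of Rad\'o's theorem. Section 3 assembles the fibers. Beyond basic differential geometry and function theory, we use the complexification of a compact group action and averaging over a proper groupoid. Both are stated where they are needed.

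\section{Quantization of Hamiltonian Lie groupoid actions}
\subsection{Hamiltonian actions.}\label{setting}
In this section we fix the setting, with the definitions and signs of \cite{Bos}.

Suppose $G\rra M$ is a source-connected regular Lie groupoid, with source $\src$, target $\tgt$ and Lie algebroid $(\Al,\rho)$. Its isotropy group $K_m$ at $m$ has Lie algebra $\ker(\rho)_m$, and $I_G=\bigcup_mK_m$. Suppose $G$ acts on a smooth bundle $J:S\to M$ of compact connected K\"ahler manifolds $(S_m,\omega,j)$, with Riemannian metrics $\omega(j\cdot,\cdot)$. Denote the infinitesimal action by $\alpha$. We assume that the action preserves $j$, so that $[\alpha(X),jv]=j[\alpha(X),v]$ for all $X\in\Gamma^\infty(\Al)$ and all vertical vector fields $v$.

Let $\FF$ be the foliation of $S$ by the preimages of the orbits in $M$. Suppose $\tilde\omega$ is a closed 2-form along $\FF$ that restricts to $\omega$ on the fibers of $J$.

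\begin{definition}
The action is \textbf{Hamiltonian}, with \textbf{momentum map} $\tilde\mu\in\Gamma^\infty(J^*\Al^*)$, if the functions $\mu_X:=\langle\tilde\mu,J^*X\rangle$ satisfy
\begin{align}
\alpha(X)\mu_Y-\alpha(Y)\mu_X-\mu_{[X,Y]}&=\tilde\omega(\alpha(X),\alpha(Y)),\label{ham1}\\
v\,\mu_X&=-\tilde\omega(\alpha(X),v)\label{ham2}
\end{align}
for all $X,Y\in\Gamma^\infty(\Al)$ and all vertical $v$. The restriction $\mu:S\to\ker(\rho)^*$ of $\tilde\mu$ is the \textbf{internal momentum map}.
\end{definition}

\subsection{Prequantization and quantization.}\label{quant}
In this section we construct the representations. The formulas are those of Kostant \cite{Ko}, as adapted in \cite{Bos}.

Suppose the action is Hamiltonian and $[\tilde\omega]$ is integral, i.e.\ its class in the de Rham cohomology along $\FF$ comes from $H^2(S,\ZZ)$. Every integral class is a Chern class. So there is a Hermitian line bundle $(L,h)$ on $S$ with a Hermitian connection $\nabla'$ whose curvature along $\FF$ is $2\pi i(\tilde\omega-d^{\FF}\beta)$, for some real 1-form $\beta$ along $\FF$. Then $\nabla:=\nabla'|_{\FF}+2\pi i\beta$ is a Hermitian connection along $\FF$ with
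\[[\nabla_u,\nabla_v]-\nabla_{[u,v]}=2\pi i\,\tilde\omega(u,v).\]
Any triple $(L,h,\nabla)$ with this property is called a \textbf{prequantization}. We fix one.

Since $\omega$ has type $(1,1)$, each $L|_{S_m}$ is a holomorphic line bundle. Its holomorphic sections are those killed by all the operators $D_v:=\nabla_{jv}-i\nabla_v$.

\begin{definition}
The \textbf{quantization} $Q(S,\tilde\omega)\to M$ is the family of spaces $H^0(S_m,L)$, with the $L^2$ inner products given by the Liouville measures.
\end{definition}

\begin{proposition}
The operators $\pi(X):=\nabla_{\alpha(X)}-2\pi i\mu_X$ form a Hermitian representation of $\Al$ on $L$. They restrict to a Hermitian representation on the fiberwise holomorphic sections.
\end{proposition}
\begin{proof}
By the curvature formula, \eqref{ham1} and \eqref{ham2} are equivalent to
\begin{equation}\label{comm}
[\pi(X),\pi(Y)]=\pi([X,Y])\qquad\mbox{and}\qquad[\pi(X),\nabla_v]=\nabla_{[\alpha(X),v]},
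\end{equation}
respectively. Hence $[\pi(X),D_v]=D_{[\alpha(X),v]}$, so $\pi(X)$ preserves the fiberwise holomorphic sections. As $\mu_X$ is real,
\[h(\pi(X)s,s')+h(s,\pi(X)s')=\alpha(X)h(s,s').\]
By \eqref{ham2} and Cartan's formula, the flow of $\alpha(X)$ preserves $\omega$. Integration over the fibers therefore gives the same identity for the $L^2$ inner products, with $\rho(X)$ in place of $\alpha(X)$.
\end{proof}

To speak of invariant sections one needs $G$ itself to act on $L$. As in \cite[\S3.3]{Bos}, we assume from now on that $(L,h,\nabla)$ \textbf{prequantizes the $G$-action}. By this we mean that the action lifts to a unitary action on $L$ with derivative $\pi$:
\begin{equation}\label{kostant}
\frac{d}{dt}\Big|_{t=0}\exp(-tX)\,s(\exp(tX)x)=(\nabla_{\alpha(X)}s-2\pi i\mu_Xs)(x).
\end{equation}

\begin{lemma}\label{equiv}
Every arrow of $G$ preserves $\omega$ and the connection along the fibers of $J$, and $\mu$ is $G$-equivariant.
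\end{lemma}
\begin{proof}
By \eqref{comm}, the bisections $\exp(X)$ with $X$ compactly supported preserve the fiberwise connection. Their values generate $G$, because $G$ is source-connected. The curvature determines $\omega$, and \eqref{kostant} expresses $\mu$ in terms of the fiberwise connection and the action.
\end{proof}

\section{Reduction on a single fiber}
\subsection{Rad\'o's theorem.}
In this section we recall the extension theorem that we shall use. The proof is the standard one by harmonic functions (cf.\ \cite{He}, \cite{Ka}).

\begin{lemma}[Rad\'o]\label{rado}
A continuous function $f$ on a complex manifold that is holomorphic on $\{f\neq0\}$ is holomorphic.
\end{lemma}
\begin{proof}
A continuous function that is holomorphic in each variable is holomorphic. So we may assume that $f$ is defined on the closure of a disc $\Delta\subset\CC$, that $|f|\leq1$, and that $\Omega:=\Delta\cap\{f\neq0\}$ is non-empty. Let $F$ be the harmonic function on $\Delta$ with the same boundary values as $f$. For any $\lambda\in\CC$ the function
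\[\operatorname{Re}\bigl(\lambda(f-F)\bigr)+\log|f|\]
is harmonic on $\Omega$ and has $\limsup\leq0$ at each point of $\partial\Omega$. Hence it is non-positive. Since $\lambda$ is arbitrary, $f=F$ on $\Omega$.

The antiholomorphic function $\partial F/\partial\bar z$ thus vanishes on $\Omega$, so $F$ is holomorphic on $\Delta$. Its zeros are isolated, so $\Omega':=\Delta\cap\{F\neq0\}$ is connected. The set $\Omega=\Omega'\cap\{f=F\}$ is open and closed in $\Omega'$. Hence $\Omega=\Omega'$, and $f=F$ on $\Delta$.
\end{proof}

\subsection{The zero set and the complexified action.}\label{zero}
In this section we describe the reduced space and estimate the norm of $L$ along the complexified orbits.

Fix $m\in M$ and write $N:=S_m$ and $K:=K_m$. Throughout Section 2 we restrict $L$ and $\mu$ to $N$. Suppose $K$ is compact, though not necessarily connected. Suppose $Z_m:=\mu^{-1}(0)\subset N$ is non-empty and $K$ acts freely on it. Denote the vector fields generated by $\xi\in\kk$ by $\xi_N$ and $\xi_L$, and fix a norm on $\kk$.

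Equation \eqref{ham2} says that
\begin{equation}\label{grad}
\operatorname{grad}\mu_\xi=j\xi_N.
\end{equation}
By freeness, $0$ is a regular value of $\mu$ and $T_zZ_m=(j\kk z)^\perp$, where $\kk z$ is the tangent space to the orbit of $z\in Z_m$. Since $Z_m$ is $K$-invariant, we obtain orthogonal decompositions
\begin{equation}\label{split}
T_zZ_m=H_z\oplus\kk z,\qquad T_zN=H_z\oplus\kk z\oplus j\kk z,
\end{equation}
with $jH_z=H_z$.

The reduced K\"ahler structure on $K\backslash Z_m$ is defined by identifying its tangent spaces with the $H_z$, and the reduced line bundle is $L^0:=K\backslash L|_{Z_m}$ with the induced connection. So $H^0(K\backslash Z_m,L^0)$ is, by definition, the space of smooth $K$-invariant sections $\sigma$ of $L|_{Z_m}$ such that
\begin{equation}\label{cr}
\nabla_{jv}\sigma=i\nabla_v\sigma\qquad\mbox{for all }z\in Z_m\mbox{ and }v\in H_z.
\end{equation}

We use two classical facts. First, $K$ lies in a complex Lie group $K^{\CC}=K\exp(i\kk)$ with Lie algebra $\kk\oplus i\kk$, and every continuous homomorphism from $K$ to a complex Lie group extends holomorphically to $K^{\CC}$ \cite[Ch.~XVII]{Ho}. Second, the automorphisms of a compact complex manifold form a complex Lie group acting holomorphically \cite{BM}.

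Apply the second fact to $\mathbb{P}(L\oplus\CC)$. The automorphisms of the line bundle $L\to N$ are those that commute with $\CC^*$ and preserve the sections at zero and infinity, so they form a closed complex subgroup. Hence the action of $K$ on $L\to N$ extends to a holomorphic action of $K^{\CC}$ by line bundle automorphisms.

\begin{lemma}\label{decay}
There is a constant $c>0$ such that, for all $z\in Z_m$, $l\in L_z$ and $\xi\in\kk$,
\begin{enumerate}
\item[(i)] $\exp(i\xi)z\in Z_m$ only if $\xi=0$;
\item[(ii)] $|\exp(i\xi)\,l|\leq e^{c(1-|\xi|)}\,|l|$.
\end{enumerate}
\end{lemma}
\begin{remark}
This is the convexity argument of Kempf and Ness \cite{KN} and of Guillemin and Sternberg \cite{GS}. For the estimate (ii) see also \cite[\S3.3]{BGW}.
\end{remark}
\begin{proof}
The case $\xi=0$ is trivial. Otherwise we write the element of $\kk$ as $t\xi$, with $|\xi|=1$ and $t>0$. Put $\varphi(t):=2\pi\mu_\xi(\exp(it\xi)z)$. By \eqref{grad},
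\[\varphi'(t)=2\pi\,|\xi_N(\exp(it\xi)z)|^2\geq0.\]
Moreover $\varphi(0)=0$, and $\varphi'(0)>0$ by freeness. So $\varphi(t)>0$ for $t>0$, which proves (i). By compactness, $\varphi(1)\geq c$ for some $c>0$ independent of $z$ and of the unit vector $\xi$.

Let $\theta$ be the connection form on the complement of the zero section of $L$. In the coordinate $l=w\,e$ given by a local holomorphic frame $e$, it is $\theta=dw/w+\nabla e/e$. So $\theta$ is complex linear, and $\operatorname{Re}\theta=d\log|l|$ because $\nabla$ is Hermitian. Formula \eqref{kostant} says that $\theta(\xi_L)=2\pi i\mu_\xi$. Therefore $\theta((i\xi)_L)=-2\pi\mu_\xi$, and for $l\neq0$
\[\log|\exp(it\xi)\,l|-\log|l|=-\int_0^t\varphi(\tau)\,d\tau\leq c(1-t).\qedhere\]
\end{proof}

\subsection{Extension by zero.}
We can now prove the theorem of Guillemin and Sternberg.

\begin{theorem}\label{fiber}
Restriction to $Z_m$ is a bijection $H^0(N,L)^K\to H^0(K\backslash Z_m,L^0)$.
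\end{theorem}
\begin{proof}
By \eqref{split}, the map $K^{\CC}\times Z_m\to N$, $(g,z)\mapsto gz$, is a submersion at the points $(1,z)$, and so everywhere by equivariance. Its image $U$ is open and non-empty.

Suppose $s\in H^0(N,L)^K$. For $x\in N$ the map $g\mapsto g^{-1}s(gx)\in L_x$ is holomorphic on $K^{\CC}$ and constant on $K$, hence constant. So if $s$ vanishes on $Z_m$, it vanishes on $U$, and therefore on the connected manifold $N$. This proves injectivity.

Now suppose $\sigma\in H^0(K\backslash Z_m,L^0)$. Define
\begin{equation}\label{ext}
s(x):=\begin{cases}g\,\sigma(z)&\mbox{if }x=gz\mbox{ with }g\in K^{\CC},\ z\in Z_m,\\
0&\mbox{if }x\notin U.\end{cases}
\end{equation}

\emph{The section $s$ is well defined.} Suppose $gz=g'z'$ and write $g'^{-1}g=k\exp(i\xi)$ with $k\in K$. Then $\exp(i\xi)z=k^{-1}z'\in Z_m$, so $\xi=0$ by Lemma \ref{decay}(i). Hence $g\sigma(z)=g'k\sigma(z)=g'\sigma(z')$. By construction, $s$ is $K^{\CC}$-invariant and restricts to $\sigma$.

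\emph{It is holomorphic on $U$.} It is smooth there, since its composition with the above submersion is smooth. Regard $s$ as a map $U\to L$ of complex manifolds. At $z\in Z_m$ its tangent map is complex linear on $H_z$ by \eqref{cr}. It is complex linear on $\kk z\oplus j\kk z$ because $s(gz)=g\sigma(z)$ is holomorphic in $g$. By \eqref{split} it is complex linear on $T_zN$, and by invariance the same holds at every point of $U$.

\emph{It is continuous on $N$.} For $R>0$ the set
\[C_R:=\{k\exp(i\xi)z\mid k\in K,\ |\xi|\leq R,\ z\in Z_m\}\]
is a compact subset of $U$. Its complement is an open neighborhood of $N\setminus U$, on which $|s|\leq e^{c(1-R)}\max|\sigma|$ by Lemma \ref{decay}(ii). This bound tends to zero as $R\to\infty$.

Since $\{s\neq0\}\subset U$, Lemma \ref{rado} applies in each local holomorphic trivialization of $L$. Hence $s\in H^0(N,L)^K$, which proves surjectivity.
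\end{proof}

\begin{remark}
The analyticity of the unstable set is now a consequence of the theorem. By Kodaira's theorem, some power of $L^0$ has holomorphic sections without common zeros. The common zero set of their extensions \eqref{ext} is exactly $N\setminus U$. We shall not use this.
\end{remark}

\section{Quantization and reduction for groupoids}
\subsection{Vector bundles of sections.}
In this section we make explicit the vector bundle structure on a quantization.

Suppose $q:Y\to B$ is a continuous open surjection and $\Lambda\to Y$ is a line bundle. For each $b\in B$ let $V_b$ be a finite-dimensional space of sections of $\Lambda$ over $q^{-1}(b)$. A \textbf{frame} over an open set $W\subset B$ is a tuple of continuous sections $e_1,\ldots,e_r$ over $q^{-1}(W)$ that restricts to a basis of $V_b$ for each $b\in W$.

\begin{lemma}\label{frames}
Given a frame, a section $s=\sum_a(c_a\circ q)\,e_a$ is continuous iff the functions $c_a$ are continuous. If $q$ is a submersion and the frame is smooth, then $s$ is smooth iff the $c_a$ are smooth.
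\end{lemma}
\begin{proof}
One direction is clear. For the other, fix $b\in W$. By linear independence there are points $y_1,\ldots,y_r\in q^{-1}(b)$ for which the matrix $(e_a(y_k))$, taken in local trivializations, is invertible. Since $q$ is open, the fiber over any $b'$ near $b$ contains points $y_k'$ near $y_k$. For a submersion these can be chosen to depend smoothly on $b'$. Now solve $s(y_k')=\sum_ac_a(b')e_a(y_k')$ by Cramer's rule.
\end{proof}

So if (smooth) frames exist locally, the $V_b$ form a (smooth) vector bundle. Its continuous (smooth) sections are exactly the continuous (smooth) sections of $\Lambda$ that lie fiberwise in the $V_b$. This is the sense in which a quantization is a vector bundle.

\subsection{Quantization commutes with reduction.}
Consider the situation of Sections \ref{setting} and \ref{quant}. Suppose $G$ is proper, so that each $K_m$ is compact. Suppose each $Z_m$ is non-empty and $K_m$ acts freely on it.

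The set $Z:=\mu^{-1}(0_M)=\bigcup_mZ_m$ is $G$-invariant by Lemma \ref{equiv}. Since $\ker(\rho)$ is a vector bundle and $0$ is a regular value of $\mu$ on each fiber, $Z$ is a submanifold of $S$ and $J:Z\to M$ is a surjective submersion. As in Section \ref{zero}, we regard sections on a quotient of $Z$ as invariant sections of $L|_Z$.

\begin{definition}
The \textbf{internal quantum reduction} $Q(S,\tilde\omega)^{I_G}\to M$ is the family of spaces $H^0(S_m,L)^{K_m}$. The quantization $Q(I_G\backslash Z,\omega^0)\to M$ of the \textbf{internal Marsden--Weinstein quotient} is the family of spaces $H^0(K_m\backslash Z_m,L^0)$.
\end{definition}

It is a standing assumption in \cite[\S3.3]{Bos} that $Q(S,\tilde\omega)^{I_G}$ is a smooth vector bundle. We need this only for the statements about bundles.

\begin{theorem}\label{main}
Restriction to $Z$ is a $G$-equivariant, fiberwise linear bijection
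\[Q(S,\tilde\omega)^{I_G}\longrightarrow Q(I_G\backslash Z,\omega^0),\]
with inverse \eqref{ext}. If the left hand side is a smooth vector bundle, then so is the right hand side, and restriction is an isomorphism of smooth vector bundles.
\end{theorem}
\begin{proof}
By Lemma \ref{equiv}, $G$ acts on both families, and restriction commutes with the action. It is bijective on each fiber by Theorem \ref{fiber}. A smooth frame of the left hand side therefore restricts to a smooth frame of the right hand side. In these frames the map is the identity.
\end{proof}

We turn to the reduction by all of $G$. The fiber of $G\backslash Z\to G\backslash M$ over an orbit $Gm$ is $K_m\backslash Z_m$. By Lemma \ref{equiv}, its K\"ahler structure and prequantization do not depend on the point $m$ chosen in the orbit.

\begin{definition}
The \textbf{quantum reduction} is the quotient $Q(S,\tilde\omega)^G:=G\backslash Q(S,\tilde\omega)^{I_G}$ over $G\backslash M$. The quantization $Q(G\backslash Z,\tilde\omega^0)\to G\backslash M$ of the \textbf{Marsden--Weinstein quotient} has fiber $H^0(K_m\backslash Z_m,L^0)$ at $Gm$, regarded as a space of $G$-invariant sections of $L$ over $Z\cap J^{-1}(Gm)$.
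\end{definition}

\begin{corollary}\label{full}
If $Q(S,\tilde\omega)^{I_G}$ is a smooth vector bundle, then restriction to $Z$ induces an isomorphism of continuous vector bundles
\[Q(S,\tilde\omega)^{G}\longrightarrow Q(G\backslash Z,\tilde\omega^0).\]
\end{corollary}
\begin{proof}
Write $E:=Q(S,\tilde\omega)^{I_G}$. The action of $G$ on $E$ is smooth, by Lemma \ref{frames} applied to the pullback of $S$ along $\tgt$. We first find invariant frames of $E$ by the usual averaging argument.

A proper Lie groupoid carries a smooth left-invariant family of probability measures $\lambda^n$ on the fibers $\tgt^{-1}(n)$, with $\tgt$ proper on the support of the family. It is the product of a Haar system and a cutoff function (cf.\ \cite{Tu}, \cite{Cr}). Let $e\in E_m$. Since $K_m$ fixes $e$, the formula $gm\mapsto ge$ defines a smooth section of $E$ along the orbit $Gm$, which is a closed submanifold by properness. Extend it to a smooth section $u$ on $M$. Then
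\[n\longmapsto\int_{\tgt^{-1}(n)}g\,u(\src(g))\,d\lambda^n(g)\]
is a smooth $G$-invariant section with value $e$ at $m$.

Doing this for a basis of $E_m$ gives invariant sections that form a frame over an invariant open neighborhood $W$ of $m$. This frame identifies $G\backslash E|_W$ with $(G\backslash W)\times\CC^r$. By Theorem \ref{fiber}, its restriction to $Z$ is a frame of $Q(G\backslash Z,\tilde\omega^0)$ over $G\backslash W$, relative to the open map $Z\to G\backslash M$. In these two trivializations the map is again the identity.
\end{proof}

\begin{example}
The assumption that $Q(S,\tilde\omega)^{I_G}$ is a vector bundle does not follow from the other hypotheses. Let $\ZZ_2$ act on $\RR$ by reflection, let $M=S^1\times_{\ZZ_2}\RR$ be the M\"obius band, and let $G=S^1\ltimes M$. Let $T\to T/\ZZ_2$ be an unramified double cover of elliptic curves, and put $S=S^1\times_{\ZZ_2}(\RR\times T)$. Pull back a K\"ahler form and a prequantization of degree one along $S\to T/\ZZ_2$, and take $\tilde\mu=0$. Both families in Theorem \ref{main} then have dimension one over the central circle and dimension two elsewhere. The first assertion of the theorem still applies.
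\end{example}

\begin{thebibliography}{99}
\bibitem{BM} S. Bochner and D. Montgomery, Groups on analytic manifolds, \emph{Ann. of Math.} 48 (1947), 659--669.
\bibitem{Bos} R. Bos, Geometric quantization of Hamiltonian actions of Lie algebroids and Lie groupoids, arXiv:math/0604027.
\bibitem{BGW} D. Burns, V. Guillemin and Z. Wang, Stability functions, arXiv:0804.3225.
\bibitem{Cr} M. Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003), 681--721.
\bibitem{Ga} A. Galasso, Scaling limits for equivariant Szeg\H{o} kernels near a singular point of the moment map and applications to K\"ahler reduction, arXiv:2611.30311.
\bibitem{GS} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} 67 (1982), 515--538.
\bibitem{HK} B. C. Hall and W. D. Kirwin, Unitarity in ``quantization commutes with reduction'', arXiv:math/0610005.
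\bibitem{He} E. Heinz, Ein elementarer Beweis des Satzes von Rad\'o-Behnke-Stein-Cartan \"uber analytische Funktionen, \emph{Math. Ann.} 131 (1956), 258--259.
\bibitem{Ho} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.
\bibitem{HHMM} C.-Y. Hsiao, R.-T. Huang, X. Ma and G. Marinescu, Quantization commutes with reduction for embeddable CR reductions, arXiv:2610.05508.
\bibitem{Ka} R. Kaufman, A theorem of Rad\'o, \emph{Math. Ann.} 169 (1967), 282.
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. 732, Springer, 1979, 233--244.
\bibitem{Kir} F. C. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.
\bibitem{Ko} B. Kostant, Quantization and unitary representations, in Lecture Notes in Math. 170, Springer, 1970, 87--208.
\bibitem{MZ} X. Ma and W. Zhang, Bergman kernels and symplectic reduction, \emph{Ast\'erisque} 318 (2008).
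\bibitem{Ra} T. Rad\'o, \"Uber eine nicht fortsetzbare Riemannsche Mannigfaltigkeit, \emph{Math. Z.} 20 (1924), 1--6.
\bibitem{Sj} R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, \emph{Ann. of Math.} 141 (1995), 87--129.
\bibitem{Tu} J.-L. Tu, La conjecture de Novikov pour les feuilletages hyperboliques, \emph{K-Theory} 16 (1999), 129--184.
\bibitem{Wo} C. Woodward, Moment maps and geometric invariant theory, arXiv:0912.1132.
\end{thebibliography}

\end{document}
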